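# The Kosarev–Shkalikov asymptotics for 2×2 systems from one Gronwall estimate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kosarev and Shkalikov obtained half-plane asymptotics, with explicit coefficients and remainder $o(\lambda^{-n})$, for a fundamental matrix of the $2\times2$ system $y'=(\lambda A(x)+B(x))y$ with Sobolev coefficients. We give a short proof of their full theorem. Each column is defined by an initial value problem, with data taken from the truncated formal series at a suitable endpoint. One application of Gronwall's inequality then treats all $n\ge0$, both columns and both half-planes.

## 1. The theorem

Consider

$$Y'=(\lambda A(x)+B(x))Y,\qquad x\in[0,1],\tag{1}$$

where $A=\operatorname{diag}(a_1,a_2)$ is real and $B=(b_{ij})$ is complex. Solutions are absolutely continuous, and differential equations hold almost everywhere. The hypotheses are:

- **(H₀)** All $a_i,b_{ij}$ belong to $L_1[0,1]$, and $a:=a_1-a_2\ge\varepsilon>0$.
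- **(Hₙ)**, for $n\ge1$. In addition, $a_1,a_2,b_{12},b_{21}\in W_1^n[0,1]$ and $b_{11},b_{22}\in W_1^{n-1}[0,1]$.

The paper [1] also assumes $a_1>0>a_2$, which we do not need. Following [1], put

$$M=\operatorname{diag}\big(e^{\int_0^x b_{11}},\,e^{\int_0^x b_{22}}\big),\qquad E=\operatorname{diag}\big(e^{\lambda\int_0^x a_1},\,e^{\lambda\int_0^x a_2}\big),$$

$$\rho(x)=\int_0^x a,\qquad b=e^{\int_0^x(b_{11}-b_{22})},\qquad q_{12}=b_{12}/b,\qquad q_{21}=b_{21}b.$$

Define the operators

$$I_1g=-\int_x^1q_{12}g,\quad I_2g=\int_0^xq_{21}g,\quad Dg=\frac{g'}a,\quad J_1=\frac{q_{21}}aI_1,\quad J_2=-\frac{q_{12}}aI_2.$$

For $1\le m\le n$, define the matrices $R^m=(r_{ij}^m)$ by

$$\begin{aligned}
r_{21}^m&=(-D+J_1)^{m-1}\Big(\frac{q_{21}}a\Big),& r_{11}^m&=I_1r_{21}^m,\\
r_{12}^m&=(D+J_2)^{m-1}\Big(-\frac{q_{12}}a\Big),& r_{22}^m&=I_2r_{12}^m.
\end{aligned}\tag{2}$$

Fix $\kappa\in\mathbb R$ and let $\Pi^\pm=\{\lambda:\ \pm\operatorname{Re}\lambda\ge-\kappa\}$. Let $\Upsilon_+(\lambda)$ be the maximum, over $s,x\in[0,1]$, of the moduli of

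$$\int_0^{\min(s,x)}q_{21}(t)e^{-\lambda(\rho(x)-\rho(t))}\,dt,\qquad \int_{\max(s,x)}^1q_{12}(t)e^{\lambda(\rho(x)-\rho(t))}\,dt.\tag{3}$$

This is the function $\Upsilon$ of [1]; the other two integrals listed there arise by exchanging $s$ and $x$. Its left half-plane counterpart $\Upsilon_-$ is obtained by exchanging the two ranges of integration in (3). We write $\|\cdot\|_\infty$ for the maximum modulus over $x\in[0,1]$ and over matrix entries.

**Theorem** (Kosarev–Shkalikov [1]). *Let $n\ge0$, assume* (Hₙ), *and fix a sign $\pm$. Then (1) has a matrix solution*

$$Y(x,\lambda)=M(x)\big(I+R(x,\lambda)\big)E(x,\lambda),$$

*with $R$ holomorphic in $\lambda\ne0$, which is fundamental for all sufficiently large $\lambda\in\Pi^\pm$ and has the following properties.*

*(a) $\|R(\cdot,\lambda)\|_\infty\le C_0\Upsilon_\pm(\lambda)$ for $\lambda\in\Pi^\pm$, $|\lambda|\ge1$, with $C_0$ independent of $\lambda$. Moreover, $\Upsilon_\pm(\lambda)\to0$ as $\lambda\to\infty$ in $\Pi^\pm$.*

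*(b) Uniformly in $x$, as $\lambda\to\infty$ in $\Pi^\pm$,*

$$R(x,\lambda)=\sum_{m=1}^n\lambda^{-m}R^m(x)+o(|\lambda|^{-n}).$$

In [1], holomorphy is asserted only for large $\lambda$ in the half-plane.

## 2. Earlier proofs and what is new

Expansions of this kind go back to Tamarkin [5] and Birkhoff–Langer [6], for smoother coefficients. The case $n=0$ with proportional $a_1,a_2$ follows from Savchuk–Shkalikov [7]. The closest proofs known to me are the following.

**Kosarev–Shkalikov [1]** prescribe the two components of each column at opposite endpoints. They solve this boundary value problem by showing that the square of an integral operator is a contraction. For $n\ge1$ they expand $2n+1$ terms of its Neumann series by repeated integration by parts. This produces oscillating boundary terms, which they identify through an intertwining relation and remove by recombining the columns.

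**Yurko [8, Theorem 2.1]** treats systems of any size with constant $A$, in sectors. He inverts the truncated formal matrix solution and derives an integral equation with integrals from both endpoints. He solves it by successive approximations for large $\lambda$, then substitutes back to improve $O(\lambda^{-n})$ to $o(\lambda^{-n})$. The case $n=0$ requires a different argument, for which he refers elsewhere.

**Lunyov–Malamud [9, §3]**, following Marchenko, treat $2\times2$ systems with constant $A$ and $W_1^n$ potentials. They represent the remainders through kernels in two variables, found from integral equations in a special Banach space. For $n=0$ they use transformation operators.

Kosarev and Shkalikov later extended their theorem to complex $A$ in sectors [2] and to larger systems [3, 4]. My description of those three papers rests on their abstracts.

**The contribution of this note is the proof in §3.** It rests on two choices.

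1. *Both components of a column are prescribed at the same endpoint,* the one from which the relevant exponential stays bounded. Existence and holomorphy are then automatic. No contraction, Neumann series, matrix inversion or transformation kernel is needed.
2. *The prescribed value is that of the truncated formal series.* The error then starts at zero. No oscillating boundary terms arise, so none have to be computed or removed.

The outcome is a single inequality, (9) below, which yields both parts of the theorem. It has an explicit constant and is sharp up to a constant factor (§4).

The ingredients are classical. The substitution $Y=MZE$ and the formulas (2) are taken from [1]. Bounding the error of a truncated series by a Volterra equation started at a well-chosen endpoint is the idea of Olver's error analysis for second-order equations [10, Chapters 6 and 10].

No lemma from these works is used. We need only three textbook facts:

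- A linear initial value problem with integrable coefficients has a unique solution. If the coefficients are affine in $\lambda$ and the data are fixed, the solution is entire in $\lambda$.
- Step functions are dense in $L_1(\mu)$ for every finite Borel measure $\mu$ on $[0,1]$.
- (Gronwall) If $\varphi\ge0$ is continuous, $0\le\beta\in L_1$, and $\varphi(x)\le\delta+\big|\int_c^x\beta\varphi\big|$ on $[0,1]$, then $\varphi\le\delta e^{\|\beta\|_1}$.

## 3. Proof

The substitution $Y=MZE$ turns (1) into

$$Z'=\lambda(AZ-ZA)+\begin{pmatrix}0&q_{12}\\ q_{21}&0\end{pmatrix}Z.$$

Fix a column $j\in\{1,2\}$, let $k$ be the other index, and write

$$\alpha=a_k-a_j,\qquad p=q_{jk},\qquad q=q_{kj}.$$

The equations for the entries $u=z_{jj}$ and $w=z_{kj}$ of this column are

$$u'=pw,\qquad w'=\lambda\alpha w+qu.\tag{4}$$

### Step 1. The truncated series solves (4) up to one term

Put $u_0=1$, $w_0=0$, and $u_m=r_{jj}^m$, $w_m=r_{kj}^m$ for $1\le m\le n$. Since $\alpha=-a$ for $j=1$ and $\alpha=a$ for $j=2$, the definition (2) gives in both cases

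$$u_m'=pw_m\quad(0\le m\le n),\qquad \alpha w_{m+1}=w_m'-qu_m\quad(0\le m<n).\tag{5}$$

These functions are well defined. Indeed, for $n\ge1$ we have $p,q,1/\alpha\in W_1^n$, so $u_1,w_1\in W_1^n$. Each further step costs at most one derivative, so $u_m,w_m\in W_1^{n+1-m}$. Thus, for every $n\ge0$, all $u_m,w_m$ are absolutely continuous and

$$f:=qu_n-w_n'\in L_1.$$

The function $f$ does not depend on $\lambda$, and $f=q$ when $n=0$.

Let $U=\sum_{m=0}^n\lambda^{-m}u_m$ and $W=\sum_{m=0}^n\lambda^{-m}w_m$. Multiplying (5) by $\lambda^{-m}$ and summing gives

$$U'=pW,\qquad W'=\lambda\alpha W+qU-\lambda^{-n}f.\tag{6}$$

### Step 2. The exact solution and its error

Choose the endpoint $c$ as follows.

| | $j=1$ | $j=2$ |
|---|---|---|
| $\Pi^+$ | $c=0$ | $c=1$ |
| $\Pi^-$ | $c=1$ | $c=0$ |

Put

$$G(x,t)=\exp\Big(\lambda\int_t^x\alpha\Big),\qquad (T_\lambda g)(x)=\int_c^xG(x,t)g(t)\,dt.$$

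In all four cases, for $\lambda\in\Pi^\pm$ and $t$ between $c$ and $x$,

$$|G(x,t)|=e^{\mp\operatorname{Re}\lambda\,|\rho(x)-\rho(t)|}\le K:=e^{|\kappa|\rho(1)}.\tag{7}$$

**Define $(u,w)$ to be the solution of (4) that equals $(U,W)$ at $x=c$.** Its initial data are polynomials in $1/\lambda$, so it is holomorphic in $\lambda\ne0$.

The errors $\xi=u-U$ and $\eta=w-W$ vanish at $c$. By (4) and (6), they satisfy $\xi'=p\eta$ and $\eta'=\lambda\alpha\eta+q\xi+\lambda^{-n}f$. Hence

$$\xi=\int_c^xp\eta,\qquad \eta=T_\lambda(q\xi)+\lambda^{-n}T_\lambda f.\tag{8}$$

By (7) and $K\ge1$, the function $\varphi=|\xi|+|\eta|$ satisfies

$$\varphi(x)\le|\lambda|^{-n}\|T_\lambda f\|_\infty+K\Big|\int_c^x(|p|+|q|)\,\varphi\Big|.$$

With $L=\|q_{12}\|_1+\|q_{21}\|_1$, Gronwall's inequality gives, for all $x$ and all nonzero $\lambda\in\Pi^\pm$,

$$\boxed{\ |u-U|+|w-W|\le e^{KL}\,|\lambda|^{-n}\,\|T_\lambda f\|_\infty.\ }\tag{9}$$

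### Step 3. A Riemann–Lebesgue argument

We claim that

$$\|T_\lambda g\|_\infty\to0\quad\text{as }\lambda\to\infty\text{ in }\Pi^\pm,\qquad\text{for every }g\in L_1.\tag{10}$$

By (7), $\|T_\lambda g\|_\infty\le K\|g\|_1$. It therefore suffices to prove (10) on a set whose span is dense in $L_1$. The functions $\alpha\mathbf 1_\Delta$, with $\Delta$ an interval, form such a set: approximate $g/\alpha$ by step functions in $L_1(|\alpha|\,dx)$. Since $\alpha(t)G(x,t)=-\lambda^{-1}\partial_tG(x,t)$, direct integration and (7) give

$$\|T_\lambda(\alpha\mathbf 1_\Delta)\|_\infty\le 2K/|\lambda|.$$

This proves (10).

### Step 4. Conclusion

Form $Z$ from the two columns just constructed, and put $R=Z-I$. Then (9) and (10) give **(b)**. In particular $Z\to I$ uniformly, so $Y=MZE$ is fundamental for large $\lambda\in\Pi^\pm$.

For **(a)**, let $\sigma$ be whichever of $s,x$ is nearer to $c$. The integral containing $q$ in the definition of $\Upsilon_\pm$ is, up to sign, $G(x,\sigma)(T_\lambda q)(\sigma)$. Hence $\Upsilon_\pm\to0$ by (7) and (10). Taking $s=x$ also shows that $\|T_\lambda q\|_\infty\le\Upsilon_\pm$. If $n=0$, then $f=q$, and (9) gives (a) with $C_0=e^{KL}$.

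It remains to check that the matrix constructed for $n\ge1$ also satisfies (a). If $q=0$ almost everywhere, then column $j$ of $R$ vanishes, by (2) and (9). Otherwise, (9) shows that this column is $O(1/|\lambda|)$ for $|\lambda|\ge1$. The function $h=T_\lambda q$ satisfies $q=h'-\lambda\alpha h$ and $h(c)=0$, so

$$0<\max_x\Big|\int_c^xq\Big|\le\big(1+|\lambda|\,\|\alpha\|_1\big)\,\Upsilon_\pm(\lambda).$$

Thus $1/|\lambda|=O(\Upsilon_\pm)$ for $|\lambda|\ge1$, and (a) follows. ∎

## 4. Complements

**The estimate (9) is two-sided.** By (8), $\lambda^{-n}T_\lambda f=\eta-T_\lambda(q\xi)$. Together with (9), this gives

$$\frac{\|T_\lambda f\|_\infty}{1+KL}\le|\lambda|^n\,\big\|\,|u-U|+|w-W|\,\big\|_\infty\le e^{KL}\|T_\lambda f\|_\infty$$

for every nonzero $\lambda\in\Pi^\pm$. So one explicit oscillatory integral determines the size of the remainder in each column, up to constants.

**The left half-plane.** For $\Pi^-$, the paper [1] says only that the analogous statement holds. We have proved it with the same coefficients (2) and the mirrored function $\Upsilon_-$. The other possible readings follow too.

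- The proof never uses the base points of $I_1$ and $I_2$, so these may be mirrored or chosen arbitrarily.
- Let $\widetilde T_\lambda$ be the operator $T_\lambda$ based at the opposite endpoint. Then $(T_\lambda q)(x)=(\widetilde T_\lambda q)(x)-G(x,c)(\widetilde T_\lambda q)(c)$. In $\Pi^-$ this gives $\|T_\lambda q\|_\infty\le(1+K)\Upsilon_+$, so the inequality in (a) also holds there with $\Upsilon_+$.

**Complex $A$.** The reality of $A$ was used only in (7). Suppose instead that $a$ is complex and nonzero almost everywhere (everywhere, if $n\ge1$). The proof applies unchanged on any unbounded set of $\lambda$ where, for some $K\ge1$,

$$\pm\operatorname{Re}\big(\lambda(\rho(x)-\rho(t))\big)\ge-\log K\qquad(0\le t\le x\le1).$$

If $|\arg a|\le\phi<\pi/2$, this holds with $K=1$ in the closed sectors $|\arg(\pm\lambda)|\le\pi/2-\phi$. We thus also obtain sectorial expansions of the kind given in [2].

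**Scope.** The argument uses that there are only two exponents, so that each column has an endpoint for which (7) holds. A middle column of a larger system generally has no such endpoint. No simplification of the results for larger systems in [3, 4, 8] is claimed.
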